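\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}

\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Natural exact covering systems of given period \\ and their number up to shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating function for natural exact covering systems is known to be the reversion of the M\"obius series. We show that this is the case $n=0$ of a functional equation for the systems fixed by the shift by $n$. We also estimate, uniformly, the number of systems of size $k$ with bounded least common multiple. We deduce that the number of systems of size $k$ up to shift is $\gamma^k\exp(-c_1k^{1/3}-c_2k^{1/6}+O(\log^{32}k))$, for positive constants $\gamma,c_1,c_2$ that we identify.
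\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

An {\em exact covering system} is a partition of the integers into finitely many residue classes, and its {\em size} is the number of classes. It is {\em natural} (an NECS) if it can be reached from the single class $0 \pmod 1$ by repeatedly cutting a class modulo $n$ into $r$ classes modulo $rn$, where $r\ge2$ may change from step to step. Covering systems go back to Erd\H{o}s~\cite{e50}, and the natural ones to Zn\'am and Porubsk\'y~\cite{p74}.

Let $a_k$ be the number of NECS of size $k$, and put
\[ A(x)=\sum_{k\ge1}a_kx^k,\qquad\qquad M(x)=\sum_{k\ge1}\mu(k)x^k, \]
where $\mu$ is the M\"obius function. Goulden, Granville, Richmond and Shallit~\cite{ggrs} proved that
\begin{equation}\label{old}
M(A(x))=x,\qquad\qquad a_k\sim c\,\gamma^kk^{-3/2}.
\end{equation}
Here $c>0$ and $\gamma=1/M(\tau)\doteq5.48745$, where $\tau\doteq0.32299$ is the least positive zero of $M'$. Au~\cite{au} extended~\eqref{old} to decompositions of a cube, and Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{bbmst} estimated the much larger number of minimal covering systems, in which classes may overlap.

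We refine both halves of~\eqref{old} by keeping track of periodicity. Write $C+n$ for the system obtained by adding $n$ to every class of $C$. For $n\ge0$, let $S_n(x)$ be the generating function, by size, for the NECS with $C+n=C$. The shift is allowed to permute the classes.

\begin{theorem}\label{exact}
For every integer $n\ge0$,
\[ \sum_{d\mid n}\mu(d)\,S_{n/d}(x)^d=\sum_{\substack{r\ge1\\ \gcd(r,n)=1}}x^r . \]
\end{theorem}

When $n=0$ we have $S_0=A$, every $d\ge1$ occurs on the left, and only $r=1$ occurs on the right, so we recover $M(A(x))=x$. For $n\ge1$ the theorem determines $S_n$ recursively as a rational function.

The asymptotic refinement takes more work. Define
\[ \kappa=-\frac{2\pi^2}{M(\tau)M''(\tau)}\doteq24.468,\qquad\qquad \lambda=-\sum_{d\ge2}\mu(d)\,d\,\tau^{d-1}\log d\doteq0.8563 . \]
A third constant $\theta>0$ is defined by a Gaussian minimization problem in Section~\ref{constants}.

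\begin{theorem}\label{lcmthm}
Uniformly for all $k\ge1$ and all sufficiently large real $t$, the number of NECS of size $k$ whose moduli have least common multiple at most $k\exp(\lambda t+\theta\sqrt t)$ is
\[ \gamma^k\exp\Big(-\frac{\kappa k}{t^2}+O\Big(\Big(1+\frac{k}{t^3}\Big)\log^{32}t\Big)\Big). \]
\end{theorem}

The least common multiple is never less than $k$. The term $\kappa k/t^2$ dominates the error whenever $t\to\infty$, however slowly, and $t\le k^{1/2}/\log^{17}k$.

Let $s_k$ be the number of NECS of size $k$ when $C$ and $C+n$ are identified for all $n$. Problem~1 of~\cite{ggrs} lists $s_k=1,1,2,4,10,26,\ldots$ for $k\le12$, and asks for a formula and for the asymptotics. We know of no earlier result on either question.

\begin{theorem}\label{shift}
We have
\begin{equation}\label{sformula}
\sum_{k\ge1}s_kx^k=\sum_{n\ge1}\frac1n\sum_{d\mid n}\mu(n/d)\,S_d(x),
\end{equation}
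and, as $k\to\infty$,
\begin{equation}\label{sasymp}
s_k=\gamma^k\exp\big(-c_1k^{1/3}-c_2k^{1/6}+O(\log^{32}k)\big),
\end{equation}
where $c_1=\frac32(2\kappa\lambda^2)^{1/3}\doteq4.948$ and $c_2=\theta\,(2\kappa/\lambda)^{1/6}$.
\end{theorem}

\begin{remark}
Thus~\eqref{sasymp} finds every power of $k$ in the expansion of $\log s_k$. It stops short of an asymptotic equivalent for $s_k$. We have not tried to optimize the exponent $32$.
\end{remark}

\begin{remark}
An NECS can be drawn as a tree, and the exponent of a prime in its least common multiple behaves like a height. With a single height, a factor $\exp(-\mathrm{const}\cdot k/t^2)$ for trees of small height is familiar from Flajolet, Gao, Odlyzko and Richmond~\cite{fgor}. A stretched exponential with exponent $1/3$ was found for height-penalized plane trees by Addario-Berry, Corsini, Maitra and \"Unel~\cite{acmu}. Here there is one height for each prime, and the competition among them produces the term $k^{1/6}$. Trapping a recurrence between explicit sub- and supersolutions is a standard idea, used for another stretched exponential by Elvey Price, Fang and Wallner~\cite{efw}.
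\end{remark}

Section~\ref{sect2} fixes notation and defines $\theta$. Section~\ref{sect3} proves Theorem~\ref{exact}, formula~\eqref{sformula} and a comparison principle. Sections~\ref{sect4} and~\ref{sect5} construct the functions to which that principle is applied. Theorem~\ref{lcmthm} and~\eqref{sasymp} are proved in Section~\ref{sect6}, and two open problems appear in Section~\ref{sect7}.

\section{Basic notation and definitions}\label{sect2}

\subsection{Covering systems}

We write $\la a,n\ra$ for the class $a \pmod n$, and $\gcd(C)$ and $\lcm(C)$ for the gcd and lcm of the moduli of $C$. Put $i+dC=\{\la i+da,dn\ra:\la a,n\ra\in C\}$. We use the following results from Sections~4 and~6 of~\cite{ggrs}.
\begin{enumerate}[(F1)]
\item The only NECS with gcd equal to $1$ is $\{\la0,1\ra\}$.
\item For $d\ge1$, the map $(C_0,\ldots,C_{d-1})\mapsto\bigcup_i(i+dC_i)$ is a bijection from the $d$-tuples of NECS onto the NECS whose gcd is divisible by $d$.
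\item Put $\rho=M(\tau)=1/\gamma$ and $b=-M''(\tau)/2$. Then $0.32<\tau<1/3$, $\rho<1/5$, $b>0$, $A(\rho)=\tau$ and $a_k\sim c\rho^{-k}k^{-3/2}$.
\end{enumerate}
In this notation $\kappa=\pi^2/(b\rho)$.

The {\em period} $\per(C)$ is the least $n\ge1$ with $C+n=C$. It divides $\lcm(C)$, and it equals the number of distinct shifts of $C$. For $N\ge1$, the polynomial $A_N(x)$ is the generating function for the NECS with $\lcm(C)\mid N$. The letters $p,q$ denote primes, and the {\em $P$-smooth part} of $N$ is its largest divisor with no prime factor above $P$. All implied constants are absolute.

\subsection{The constant $\theta$}\label{constants}

Put
\[ \nu(d)=-\mu(d)\,d\,\tau^{d-1},\qquad \alpha_p=\sum_{d\,:\,p\mid d}\nu(d),\qquad \Gamma_{pq}=\sum_{d\,:\,p\mid d,\ q\mid d}\nu(d). \]
Then $\Gamma_{pp}=\alpha_p$ and $\lambda=\sum_p\alpha_p\log p$. Since $\tau^p<1/9$,
\begin{equation}\label{dominant}
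|\alpha_p-\nu(p)|+\sum_{q\ne p}|\Gamma_{pq}|\le\nu(p)\sum_{j\ge2}j^29^{1-j}<0.6\,\nu(p).
\end{equation}
Hence $\alpha_p\asymp p\tau^{p-1}$, $\;4^{-p}\ll\alpha_p\le2$, and $\sum_{d:\,p\mid d}|\nu(d)|\ll\alpha_p$. Moreover $\Gamma\asymp\diag(\alpha_p)$ as quadratic forms, so there is a centred Gaussian family $(\eta_p)$ with covariance matrix $\Gamma$.

Call a real vector $h=(h_p)_{p\le P}$ {\em admissible} if
\[ \bbE\min_{p\le P}\frac{h_p+\eta_p}{\alpha_p}\ge0 . \]
The minimum is at most each of its terms, so admissible vectors are non-negative. We may therefore define
\[ \theta_P=\min\Big\{\sum_{p\le P}h_p\log p\ :\ h\text{ admissible}\Big\},\qquad\qquad\theta=\lim_{P\to\infty}\theta_P . \]

\begin{lemma}\label{theta}
The limit exists, $0<\theta<\infty$, and $0\le\theta-\theta_P\ll e^{-P/3}$.
\end{lemma}

\begin{proof}
Deleting coordinates preserves admissibility, so $\theta_P$ is non-decreasing. The zero vector is not admissible for $P=3$, so $\theta_3>0$.

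Let $h$ attain $\theta_P$, and suppose that $h_2=O(1)$. Extend $h$ by $h_q=\alpha_q^{1/3}$ for $P<q\le P'$. This lowers the minimum by at most the sum over these $q$ of the positive parts of
\[ (h_2+\eta_2)/\alpha_2-(h_q+\eta_q)/\alpha_q . \]
This variable is Gaussian, with mean $-\alpha_q^{-2/3}+O(1)$ and standard deviation $O(\alpha_q^{-1/2})$. Its positive part thus has expectation $O(\alpha_q)$. We restore admissibility by adding $\delta\alpha_p$ to each $h_p$, where $\delta\ll\sum_{q>P}\alpha_q$. Hence
\[ \theta_{P'}-\theta_P\ll\sum_{q>P}\alpha_q^{1/3}\log q\ll e^{-P/3}. \]
The case $P=2$, where $h_2=0$, shows that $\theta_{P'}$ is bounded. So the supposition $h_2=O(1)$ holds for all $P$.
\end{proof}

\section{Proof of the functional equations}\label{sect3}

\begin{proof}[Proof of Theorem~\ref{exact}]
Fix $d\ge1$ and put $m=\gcd(d,n)$. Adding $n$ permutes the residues modulo $d$ in $m$ cycles of length $d/m$, represented by $0,\ldots,m-1$. Write an NECS with $d\mid\gcd(C)$ as in (F2). It satisfies $C+n=C$ precisely when
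\begin{itemize}
\item for $0\le i<m$, the part $i+dC_i$ is fixed by the shift by $nd/m$, that is, $C_i+n/m=C_i$; and
\item the other parts are the shifts of these by $n,2n,\ldots,(d/m-1)n$.
\end{itemize}
A shift of an NECS is an NECS, so these systems have generating function $S_{n/m}(x^{d/m})^m$.

Multiply by $\mu(d)$ and sum over $d$. Only the systems with gcd $1$ survive, so the sum is $x$ by (F1). A squarefree $d$ factors uniquely as $mr$ with $m\mid n$ and $\gcd(r,n)=1$. If $W(x)$ denotes the left side of the theorem, we obtain
\[ \sum_{\gcd(r,n)=1}\mu(r)\,W(x^r)=x . \]
Replace $x$ by $x^j$ and sum over all $j\ge1$ coprime to $n$. This gives $W(x)=\sum_{\gcd(j,n)=1}x^j$.
\end{proof}

\begin{proof}[Proof of~\eqref{sformula}]
By M\"obius inversion, the inner sum in~\eqref{sformula} is the generating function for the NECS of period $n$. These fall into shift classes of exactly $n$ members each.
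\end{proof}

For example, $S_1=x/(1-x)$ and $S_2=S_1^2+x/(1-x^2)$. Continuing in this way gives Table~\ref{tab1}, whose last two columns agree with the values in~\cite{ggrs}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|cccccc|cc}
$k\backslash n$ & 1 & 2 & 3 & 4 & 6 & 8 & $a_k$ & $s_k$\\ \hline
3 & 1 & 2 & & & & & 3 & 2\\
4 & 1 & 2 & 3 & 4 & & & 10 & 4\\
5 & 1 & 4 & 6 & 8 & 12 & 8 & 39 & 10
\end{tabular}
\end{center}
\caption{The number of NECS of size $k$ and period $n$.}\label{tab1}
\end{table}

The sieve of~\cite{ggrs} also works with weights; compare the enumeration by lcm in~\cite{au}. The resulting recurrence has mixed signs, but it still obeys a comparison principle.

\begin{lemma}\label{compare}
Let $G$ be a real function on the divisors of $N$, and for $n\mid N$ put
\[ w(n)=\sum_{d\mid N/n}\mu(d)\,G(nd)^d . \]
If $w(n)\ge x\ge0$ for all $n\mid N$, then $A_N(x)\le G(1)$. If $0\le w(n)\le x$ for all $n\mid N$, then $A_N(x)\ge G(1)$.
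\end{lemma}

\begin{proof}
Let $\widetilde G(n)$ be the sum of $\prod_{\la a,m\ra\in C}w(nm)$ over the NECS with $\lcm(C)\mid N/n$. For $d\mid N/n$, the systems with $d\mid\gcd(C)$ contribute $\widetilde G(nd)^d$, by (F2). Hence (F1) gives $\sum_{d\mid N/n}\mu(d)\widetilde G(nd)^d=w(n)$. Downward induction on $n$ now shows that $\widetilde G=G$. Both assertions follow by comparing $\widetilde G(1)$ with $A_N(x)$ term by term.
\end{proof}

\section{A Gaussian average}\label{sect4}

From now on $t$ is large, and
\[ P=10\log t,\qquad K=P^{20},\qquad V=P^{25},\qquad R=P^{30},\qquad L(t)=\lambda t+\theta\sqrt t . \]
Vectors are indexed by the primes $p\le P$ and are compared coordinatewise. We write $\one=(1,\ldots,1)$ and $\alpha=(\alpha_p)$, and $v(n)$ is the vector of exponents of these primes in $n$. With $\lambda_P=\sum_{p\le P}\alpha_p\log p$, Lemma~\ref{theta} gives
\begin{equation}\label{LP}
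L(t)=\lambda_Pt+\theta_P\sqrt t+O(1).
\end{equation}

Let $\zeta_p$ be standard Gaussians, independent of each other and of $\eta$. For a real vector $z$ and $0<s\le t$, define
\[ \Phi(z,s)=\bbE\min_{p\le P}\frac{z_p+\sqrt s\,\eta_p+V\zeta_p}{\alpha_p}. \]
This function is smooth, it is increasing and concave in $z$, and $\Phi(z+\delta\alpha,s)=\Phi(z,s)+\delta$ for real $\delta$. Put $\Phi_p=\partial\Phi/\partial z_p$ and $Q=\sum_p\Phi_p$. A dot denotes differentiation in $s$.

The number $\alpha_p\Phi_p$ is the probability that the minimum is attained at $p$. This observation and the heat equation give
\begin{equation}\label{heat}
\sum_p\alpha_p\Phi_p=1,\qquad Q\ge\frac12,\qquad\dot\Phi=\frac12\sum_{p,q}\Gamma_{pq}\,\partial_p\partial_q\Phi\le0 .
\end{equation}

\begin{lemma}\label{deriv}
Let $\partial_a$ be the derivative in $z$ along a vector $a$ with entries in $[-1,1]$. Then
\begin{enumerate}[(a)]
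\item $|\partial_p\partial_q\Phi|\ll PQ/V$ and $|\partial_aQ|\ll P^3Q/V$;
\item $|\partial_a\dot\Phi|\ll P^5Q/s$, and in particular $|\dot Q|\ll P^5Q/s$;
\item $|\dot\Phi|\ll P^3Q^{1/2}s^{-1/2}$ and $|\ddot\Phi|\ll P^7Q^{1/2}s^{-3/2}$;
\item $|\nu(d)\,\partial_{v(d)}^3\Phi|\ll P^5Q/s$ for $2\le d\le P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta_p=(s\alpha_p+V^2)^{1/2}$. The vector $\sqrt s\,\eta+V\zeta$ has covariance $\Sigma\asymp\diag(\beta_p^2)$. We have $\Phi_p=\alpha_p^{-1}\int_{\Omega_p}\varphi(y-z)\,dy$, where $\varphi$ is the density of this vector and $\Omega_p$ is the set on which $y_p/\alpha_p$ is least.

For $j\le3$, differentiating in $z_{q_1},\ldots,z_{q_j}$ multiplies $\varphi$ by $O\big((1+|Z|)^j/(\beta_{q_1}\cdots\beta_{q_j})\big)$, where $Z=\Sigma^{-1/2}(y-z)$ is a standard Gaussian vector of dimension at most $P$. Split the integral at $|Z|=P$. Since $\bbE[(1+|Z|)^j;\,|Z|>P]\ll e^{-P^2/5}\ll\alpha_p$, we find that
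\[ |\partial_{q_1}\cdots\partial_{q_j}\Phi_p|\ll\frac{P^j(1+\Phi_p)}{\beta_{q_1}\cdots\beta_{q_j}} . \]
Now $1+\Phi_p\ll Q$, and a sum over primes has at most $P$ terms. Part (a) follows from $\beta_q\ge V$.

For the other parts use $\beta_q\ge\sqrt{s\alpha_q}$. In (b) and (c), express each $s$-derivative through~\eqref{heat} and use $|\Gamma_{pq}|\le\sqrt{\alpha_p\alpha_q}$. In (c) one factor $\sqrt{\alpha_p}$ is left over, and $\sqrt{\alpha_p}(1+\Phi_p)\ll Q^{1/2}$ because $\Phi_p\le\min(Q,1/\alpha_p)$. In (d), use $|\nu(d)|\ll\alpha_q$ for $q\mid d$.
\end{proof}

\begin{lemma}\label{size}
Let $0<s\le t$.
\begin{enumerate}[(a)]
\item For all $z$, we have $\lambda_P\Phi(z,s)\le\sum_pz_p\log p-\theta_P\sqrt s$.
\item If $h$ is admissible and $z\ge\sqrt s\,h+P^{26}\one$, then $\Phi(z,s)\ge0$.
\item If $z\ge2P^{26}\one$, then $\Phi(z,s)\ge-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi_0=\bbE\min_p(z_p+\sqrt s\,\eta_p)/\alpha_p$. Then $\Phi\le\Phi_0$ by Jensen's inequality, and $(z-\Phi_0\alpha)/\sqrt s$ is admissible. This proves (a).

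Next, if $X_p$ are centred Gaussians with standard deviations $\delta_p\in[1,e^P]$, then
\begin{equation}\label{positive}
\bbE\min_p(P\delta_p+X_p)/\alpha_p\ge0 .
\end{equation}
Indeed, the minimum is at least $P/4$ minus the sum of the negative parts of $(P\delta_p/2+X_p)/\alpha_p$, and that sum has expectation $O(P4^Pe^{P}e^{-P^2/8})$.

For (b), apply~\eqref{positive} to $X_p=V\zeta_p$, and use the fact that the minimum of a sum is at least the sum of the minima. For (c), we have $z_p+s\alpha_p\ge PV+P^2+s\alpha_p\ge P\beta_p$, with $\beta_p$ as in the last proof. So~\eqref{positive} gives $\Phi(z+s\alpha,s)\ge0$.
\end{proof}

\section{Bounds for the series $A_N$}\label{sect5}

For $u>0$ and $0<s<u$, put
\[ x_u=\rho+\frac{\pi^2}{bu^2},\qquad\qquad g_u(s)=-\frac{\pi}{bu}\cot\frac{\pi s}{u}. \]
The aim of this section is the following result.

\begin{proposition}\label{threshold}
Let $t$ be large, and let $t+R\le u\le4t$.
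\begin{enumerate}[(a)]
\item If the $P$-smooth part of $N$ is at most $e^{L(t)-R}$, then $A_N(x_u)\le\tau+g_u(t)$.
\item There is an $N\le e^{L(t)+R}$, depending only on $t$, such that $A_N(x_u)\ge\tau+g_u(t)$.
\end{enumerate}
\end{proposition}

\subsection{A local estimate}

Fix $u$ as in the proposition and write $g=g_u$. For $0<s\le t$, put
\[ r(s)=\frac{s(u-s)}{u},\qquad\sigma(s)=\log\frac{s}{u-s},\qquad f(s)=\max\{0,\tau+g(s)\}. \]
Then $\sigma'=1/r$, $|r'|\le1$, and $\frac12\min(s,u-s)\le r\le s$. Also $|\sigma(s)|\le P$ for $1/t\le s\le t$, and
\begin{equation}\label{riccati}
g'=x_u-\rho+bg^2\asymp r^{-2},\qquad|g|\ll r^{-1},\qquad|g''|\ll r^{-3}.
\end{equation}
The function $f$ is non-decreasing, and $f\le\tau+O(1/R)<1/3$.

For a sign $\epsilon=\pm1$, define
\[ H(y,s)=\Phi\big(y+\epsilon K\sigma(s)\one,\,s\big)-s . \]
Below, $\Phi$, $Q$ and their partial derivatives are evaluated at $(y+\epsilon K\sigma(s)\one,s)$. Thus
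\[ \dot H=-1+\dot\Phi+\epsilon KQ/r . \]
The root $s$ of $H(y,s)=0$ should be thought of as the height available to a tree that may use each prime $p$ about $y_p$ times along a branch. The term $\epsilon K\sigma$ is a small bias that outweighs all the error terms.

\begin{lemma}\label{local}
Suppose that $H(y,s)=0$ with $0<s\le t$. If $\epsilon=1$, suppose also that $KQ/r\le1/4$ at $(y,s)$. Then there are numbers $\Delta_d\in[0,s/2]$, for squarefree $d\le P$, such that $\Delta_1=0$ and $H(y-v(d),s-\Delta_d)=0$, and such that
\[ w=\sum_{d\le P}\mu(d)\,f(s-\Delta_d)^d\qquad\text{satisfies}\qquad\epsilon\,(w-x_u)\ge t^{-4}. \]
\end{lemma}

\begin{proof}
Let $r$, $Q$ and $D=1+KQ/r$ denote values at $(y,s)$, and write $v=v(d)$. Consider the rectangle of points $(y-\xi v,s')$ with $0\le\xi\le1$ and $s-8r/K\le s'\le s$. On it, $r$ varies by a factor $1+O(1/K)$, and $K\sigma$ varies by $O(1)$. By Lemma~\ref{deriv}(a),(b), $\log Q$ varies by $O(P^3/V+P^5/K)=o(1)$. Since $\dot\Phi\le0$, we have $-\dot H\ge D/2$ throughout the rectangle, for either sign. Also
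\[ 0\le H(y,s)-H(y-v,s)\le\min\Big(2Q,\ \sum_{p\mid d}1/\alpha_p\Big). \]
Hence the root $s-\Delta_d$ exists in the rectangle, and~\eqref{dominant} gives
\begin{equation}\label{jumps}
\Delta_d\le\frac{4Q}{D}\le\frac{4r}{K},\qquad\qquad\sum_{d\le P}|\nu(d)|\,\Delta_d\ll\frac PD .
\end{equation}
Since $3^{-P}\le t^{-10}$,
\begin{equation}\label{wM}
w=M(f(s))-\sum_{2\le d\le P}\mu(d)\big(f(s)^d-f(s-\Delta_d)^d\big)+O(t^{-10}).
\end{equation}

\smallskip
{\em Case 1: $D>P^2$.} Here $\epsilon=-1$. If $f(s)=0$ then $w=0$, and we are done. Otherwise $f(s)=\tau+g(s)$. The function $M$ increases on $[0,\tau]$ and $M''(\tau)<0$, so $\rho-M(f(s))\gg g(s)^2$. By~\eqref{riccati},
\[ x_u-M(f(s))\gg g'(s)\gg t^{-2}. \]
The $d$th term of the sum in~\eqref{wM} is $O(|\nu(d)|g'(s)\Delta_d)$, so the sum is $O(g'(s)/P)$ by~\eqref{jumps}. The result follows.

\smallskip
{\em Case 2: $D\le P^2$.} Here $Q\le P^{-18}r$. In particular $r\gg P^{18}$, and $f=\tau+g$ on $[s-\Delta_d,s]$. On the rectangle, Lemma~\ref{deriv} gives $\dot\Phi\ll1$ and
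\begin{align*}
\partial_v\dot H&=\partial_v\dot\Phi+\frac{\epsilon K\,\partial_vQ}{r}\ll\frac{P^5Q}{r},\\
\ddot H&=\ddot\Phi+\frac{2\epsilon K\dot Q}{r}+\frac{K^2\,\partial_{\one}Q}{r^2}-\frac{\epsilon KQr'}{r^2}\ll\frac{P^5D}{r}.
\end{align*}
Put $B=-\dot H(y,s)=1-\dot\Phi-\epsilon KQ/r$, so that $1/2\le B\ll P^2$. By the first bound in~\eqref{jumps}, we have $-\dot H(y-v,s')=B+O(P^5Q/r)$ for $s-\Delta_d\le s'\le s$. Taylor's theorem, applied to $H(y-v,s-\Delta_d)=H(y,s)$, yields
\[ B\Delta_d=\partial_v\Phi-\tfrac12\partial_v^2\Phi+O\big(\sup|\partial_v^3\Phi|\big)+O(P^5Q\Delta_d/r), \]
where the supremum is over the rectangle.

Multiply by $\nu(d)$ and sum over $2\le d\le P$. The definitions of $\alpha$ and $\Gamma$, together with~\eqref{heat} and Lemma~\ref{deriv}(a), show that
\[ \sum_d\nu(d)\,\partial_{v(d)}\Phi=1+O(Qt^{-10}),\qquad\frac12\sum_d\nu(d)\,\partial_{v(d)}^2\Phi=\dot\Phi+O(Qt^{-10}). \]
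The two remainders are handled by Lemma~\ref{deriv}(d) and~\eqref{jumps}. With $\Lambda=\sum_d\nu(d)\Delta_d$, we get
\[ B\Lambda=1-\dot\Phi+O(P^6Q/r)=B+\big(\epsilon K+O(P^6)\big)Q/r . \]
Therefore
\begin{equation}\label{bias}
\epsilon\,(\Lambda-1)\gg P^{18}Q/r .
\end{equation}

Finally, \eqref{riccati} and $\Delta_d\ll Q$ give
\begin{align*}
M(f(s))&=\rho-bg(s)^2+O(r^{-3})=x_u-g'(s)\big(1+O(1/r)\big),\\
f(s)^d-f(s-\Delta_d)^d&=d\tau^{d-1}g'(s)\,\Delta_d\big(1+O(PQ/r)\big).
\end{align*}
Substituting in~\eqref{wM} and using~\eqref{jumps}, we obtain
\[ w-x_u=g'(s)\big(\Lambda-1+O(P^2Q/r)\big). \]
Since $g'(s)Q/r\gg t^{-3}$, the result follows from~\eqref{bias}.
\end{proof}

\subsection{Proof of Proposition~\ref{threshold}}

\begin{proof}[Proof of (a)]
Take $\epsilon=1$ and $y^0=v(N)+P^{27}\one$. Consider any $y$ with $(P^{27}-1)\one\le y\le y^0$, and any $s\in[1,t]$. Put $z=y+K\sigma(s)\one$. Then $z-KP\one\ge2P^{26}\one$, and by~\eqref{LP},
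\[ \sum_p(z_p+KP)\log p\le L(t)-R+O(P^{29})\le\lambda_Pt+\theta_P\sqrt t . \]
So Lemma~\ref{size}(c),(a) give
\[ \Phi(z-KP\one,s)\ge-s,\qquad\qquad\Phi(z+KP\one,s)\le s+2(t-s). \]
By Lemma~\ref{deriv}(a), $Q$ varies by a factor $1+O(1/P)$ on the segment joining these two points. Hence
\[ -2s+\tfrac12KPQ\ \le\ H(y,s)\ \le\ 2(t-s)-\tfrac12KPQ . \]
It follows that $H(y,1)>0>H(y,t)$, and that $KPQ\ll\min(s,t-s)\ll r$ at every root $s\in[1,t]$. At such a root $KQ/r\le1/4$, and so $\dot H<0$. The root is therefore unique; call it $T(y)$. Since $r(T(y))\gg KP$, we have $T(y)\ge2$ and $f(T(y))\ge0.3$.

For $n\mid N$, define $G(n)=f(T(y^0-v(n)))$. With $y=y^0-v(n)$, Lemma~\ref{local} and the uniqueness of roots give
\[ \sum_{d\le P}\mu(d)\,f\big(T(y-v(d))\big)^d\ge x_u+t^{-4}. \]
To pass from this sum to the weight $w(n)$ of Lemma~\ref{compare}, we add terms with $d>P$, whose total is $O(t^{-10})$, and we delete the terms with $d\nmid N/n$.

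A deleted squarefree $d$ has a prime factor $p\nmid N/n$. For each such $p$, the term $d=p$ is deleted and is at most $-0.3^p$. The proper multiples of $p$ contribute at most $\sum_{j\ge2}3^{-jp}<0.3^p$ in absolute value. So the deleted terms have a non-positive sum, and $w(n)\ge x_u$. By Lemma~\ref{compare}, $A_N(x_u)\le G(1)\le f(t)=\tau+g(t)$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $\epsilon=-1$. Let $h$ attain $\theta_P$, and put
\[ N=\prod_{p\le P}p^{\lceil\alpha_pt+h_p\sqrt t+P^{27}\rceil}\le e^{L(t)+R}. \]
Lemma~\ref{size}(b) gives $H(v(N)-2KP\one,t)\ge0$. By continuity, there is a $y^0\le v(N)-2KP\one$ with $H(y^0,t)=0$. Now $H(y,s)$ is strictly decreasing in $s$, and tends to $+\infty$ as $s\to0$. So for each $y\le y^0$ it has a unique root $T(y)\in(0,t]$, which is non-decreasing in $y$. For $n\ge1$, define $G(n)=f(T(y^0-v(n)))$.

Suppose that $n$ has no prime factor above $P$, and that $n\nmid N$. Then $y=y^0-v(n)$ has a coordinate $y_p\le-2KP$, so that
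\[ H(y,1/t)\le(y_p+KP)/\alpha_p<0 . \]
Hence $T(y)<1/t$, and $G(n)=0$.

Consequently, for $n\mid N$, the weight $w(n)$ of Lemma~\ref{compare} differs by $O(t^{-10})$ from the sum in Lemma~\ref{local} with $y=y^0-v(n)$. Thus $w(n)\le x_u$. Since $G(nd)\le G(n)\le1/3$, we also have $w(n)\ge G(n)-\sum_{d\ge2}G(n)^d\ge0$. Lemma~\ref{compare} now gives $A_N(x_u)\ge G(1)=\tau+g(t)$.
\end{proof}

\section{Asymptotic growth of coefficients}\label{sect6}

Put $t'=t+3R/\lambda$, and let $P'$ and $R'\le2R$ be the parameters belonging to $t'$. Then
\[ X:=e^{L(t)+R}\le e^{L(t')-R'}. \]
We shall use the fact that, for $u=t+O(R)$,
\begin{equation}\label{power}
x_u^{-k}=\gamma^k\exp\big(-\kappa k/t^2+O(kR/t^3)\big).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{lcmthm}]
Take $u=t'+R'$. By Proposition~\ref{threshold}(a) for $t'$, we have $A_N(x_u)\le1/3$ whenever the $P'$-smooth part of $N$ is at most $X$. There are at most $(1+\log_2X)^{P'}=e^{O(P^2)}$ possibilities for that smooth part. The finitely many NECS of size $k$ whose lcm has a given smooth part are all counted by a single $A_N$ with the same smooth part. Hence
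\begin{equation}\label{smooth}
\#\{\text{NECS of size $k$ whose lcm has $P'$-smooth part}\le X\}\le x_u^{-k}e^{O(P^2)}.
\end{equation}
If $k\le t^4$, then $ke^{L(t)}\le X$, and the upper bound follows from~\eqref{power} and~\eqref{smooth}.

For $k>t^4$, we first show that $A_N(x_u)\le\frac13e^{N/X}$ for every $N$. This is known for $N\le X$. For $N>X$, induction with (F1) and (F2) gives
\[ A_N(x_u)\le x_u+\sum_{p\mid N}A_{N/p}(x_u)^p\le\frac15+e^{N/X}\sum_p3^{-p}\le\frac13e^{N/X}. \]
Summing over $N\le ke^{L(t)}$ bounds the required number by $x_u^{-k}\exp(\log k+L(t)+ke^{-R})$. The last exponent is $O(k/t^3)$, because $k>t^4$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{lcmthm}]
Let $N\le X$ be given by Proposition~\ref{threshold}(b), and write $F(x)=A_N(x)=\sum_ja'_jx^j$. The two parts of the proposition show that
\begin{equation}\label{sandwich}
\tau+g_u(t)\le F(x_u)\le\tau+g_u(t')\qquad\text{for }t'+R'\le u\le4t .
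\end{equation}
Call $j$ {\em good} if $a'_jx_t^j\ge t^{-4}$. Certainly $1$ is good. We find good numbers at every scale up to about $t^3/R$.

First let $1\le J\le t^2/P$. By~\eqref{sandwich}, both $F(x_{2t})$ and $F(x_{3t})$ equal $\tau+O(1/t)$. Since $F$ is convex and $x_{3t}-\rho=\frac45(x_{2t}-x_{3t})$, it follows that $F(\rho)\ge\tau-O(1/t)$. Now (F3) gives
\[ \sum_j(a_j-a'_j)\rho^j\ll1/t,\qquad\qquad\sum_{J\le j\le2J}a_j\rho^j\gg J^{-1/2}\ge\sqrt P/t . \]
The terms of the first sum are non-negative. So $a'_j\rho^j\gg J^{-3/2}$ for some $j\in[J,2J]$, and this $j$ is good.

Next let $t^2P\le J\le t^3/(RP)$, and put $F_i=F(x_te^{-i/J})$ for $1\le i\le6$. We have $x_te^{-i/J}=x_{t+\delta}$, where $\delta\sim it^3/(2\kappa J)$. Thus $RP\ll\delta\ll t/P$, and~\eqref{sandwich} gives $F_i-\tau\sim1/(b\delta)$. Writing $\omega_j=e^{-2j/J}$, we obtain
\[ \sum_ja'_jx_t^j\,\omega_j(1-\omega_j)(1-2\omega_j)=F_2-3F_4+2F_6\sim\Big(\frac12-\frac34+\frac13\Big)\frac{2\kappa J}{bt^3}\gg\frac J{t^3}. \]
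The terms with $j<J/3$ are non-positive, since then $\omega_j>1/2$. The terms with $j>PJ$ contribute at most $e^{-P}F_1\le t^{-10}$. So $a'_jx_t^j\gg1/(Pt^3)$ for some $j\in[J/3,PJ]$, and this $j$ is good.

We conclude that there is a good $j^*$ with $t^3/(3RP)\le j^*\le t^3/R$, and that for each positive integer $n\le j^*$ there is a good $j\le n$ with $j\gg n/P^3$. Subtract $j^*$ from $k$ as often as possible, and then repeatedly subtract the largest good number that fits. This expresses $k$ as a sum $j_1+\cdots+j_m$ of good numbers, with
\[ m\ll kRP/t^3+P^4 . \]
Choose NECS of sizes $j_1,\ldots,j_m$, each with lcm dividing $N$, and combine them by (F2). The resulting systems are distinct, they have size $k$, and their lcm divides $mN\le ke^{L(t)+R}$. Their number is
\[ a'_{j_1}\cdots a'_{j_m}\ge x_t^{-k}t^{-4m}\ge x_t^{-k}\exp\big(-O((1+k/t^3)P^{32})\big). \]
Apply this with $t-R/\lambda$ in place of $t$. The lcm is then at most $ke^{L(t)}$, and~\eqref{power} completes the proof.
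\end{proof}

\begin{proof}[Proof of~\eqref{sasymp}]
We have $s_k=\sum_C1/\per(C)$, summed over the NECS of size $k$. Put $t_0=(2\kappa k/\lambda)^{1/3}$, so that $\kappa k/t_0^2=\lambda t_0/2$ and
\[ L(t_0)+\kappa k/t_0^2=\tfrac32\lambda t_0+\theta\sqrt{t_0}=c_1k^{1/3}+c_2k^{1/6}. \]
Since $\per(C)\le\lcm(C)$, the lower bound follows from Theorem~\ref{lcmthm} with $t=t_0$.

For the upper bound, suppose that $C$ has size $k$ and period $n$. A class of modulus $m$ in $C$ has $m/\gcd(m,n)$ distinct shifts by multiples of $n$, and all of them lie in $C$. Hence $m/\gcd(m,n)\le k$, and the $P'$-smooth part of $\lcm(C)$ is at most $nk^{P'}$. When $t\asymp t_0$ we have $k^{P'}\le e^R$. So, by~\eqref{power} and~\eqref{smooth}, the number of systems of size $k$ with period at most $e^{L(t)}$ is at most
\[ \gamma^k\exp\big(-\kappa k/t^2+O(\log^{30}k)\big). \]

Taking $t=t_0/2$, we see that the periods up to $e^{L(t_0/2)}$ contribute at most $\gamma^k\exp(-2\lambda t_0+O(\log^{30}k))$ to $s_k$. The periods above $e^{L(2t_0)}$ contribute at most $a_ke^{-2\lambda t_0}$. Both amounts are negligible. The other periods lie in $O(t_0)$ intervals $(e^{L(t-1)},e^{L(t)}]$ with $t_0/2\le t\le2t_0$, and each interval contributes at most
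\[ \gamma^k\exp\big(-L(t)-\kappa k/t^2+O(\log^{30}k)\big). \]
In this range,
\[ \lambda t+\frac{\kappa k}{t^2}-\frac32\lambda t_0\gg\frac{(t-t_0)^2}{t_0},\qquad\qquad|\sqrt t-\sqrt{t_0}|\le\frac{|t-t_0|}{\sqrt{t_0}} . \]
Therefore $L(t)+\kappa k/t^2\ge\frac32\lambda t_0+\theta\sqrt{t_0}-O(1)$, and the upper bound follows.
\end{proof}

\section{Open Problems}\label{sect7}

\begin{problem}
What is the true order of the error term in~\eqref{sasymp}? Can $s_k$ be determined to within a factor $1+o(1)$?
\end{problem}

\begin{problem}
All of our results rest on (F1), which fails for exact covering systems that need not be natural (see Problem~3 of~\cite{ggrs}). Do~\eqref{sasymp} and the asymptotic formula in~\eqref{old} hold for that larger class, with other constants?
\end{problem}

\begin{thebibliography}{BBMST24}

\bibitem[ACMU25]{acmu}
L. Addario-Berry, B. Corsini, N. Maitra, and M. \"Unel,
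{\em On exponentially height-penalized random trees}, arXiv:2512.17747.

\bibitem[A22]{au}
Y. H. Au,
{\em Decompositions of unit hypercubes and the reversion of a generalized M\"obius series}, arXiv:2205.03680.

\bibitem[BBMST24]{bbmst}
P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe, and M. Tiba,
{\em The structure and number of Erd\H{o}s covering systems},
J. Eur. Math. Soc. \textbf{26} (2024), 75--109.

\bibitem[EFW21]{efw}
A. Elvey Price, W. Fang, and M. Wallner,
{\em Compacted binary trees admit a stretched exponential},
J. Combin. Theory Ser. A \textbf{177} (2021), 105306.

\bibitem[E50]{e50}
P. Erd\H{o}s,
{\em On integers of the form $2^k+p$ and some related problems},
Summa Brasil. Math. \textbf{2} (1950), 113--123.

\bibitem[FGOR93]{fgor}
P. Flajolet, Z. Gao, A. Odlyzko, and B. Richmond,
{\em The distribution of heights of binary trees and other simple trees},
Combin. Probab. Comput. \textbf{2} (1993), 145--156.

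\bibitem[GGRS19]{ggrs}
I. P. Goulden, A. Granville, L. B. Richmond, and J. Shallit,
{\em Natural exact covering systems and the reversion of the M\"obius series},
Ramanujan J. \textbf{50} (2019), 211--235; arXiv:1711.04109.

\bibitem[P74]{p74}
\v{S}. Porubsk\'y,
{\em Natural exactly covering systems of congruences},
Czechoslovak Math. J. \textbf{24} (1974), 598--606.

\end{thebibliography}

\end{document}
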